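\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Bb}{\overline{\mathbb{B}}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propos}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{mainrem}[main]{Remark}
\numberwithin{equation}{section}

\title[Spherical hypersurfaces with Schottky monodromy]
{Compact Spherical Hypersurfaces in $\C^n$\\ with Schottky Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

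\begin{document}

\begin{abstract}
A local equivalence between a compact real-analytic hypersurface in
$\C^n$ and the unit sphere has a monodromy group in $\PU(n,1)$. We
prove that this group can be Zariski dense, in every dimension
$n\ge2$. For $n\ge3$ every classical Schottky group occurs: the
quotient of the ball by such a group is biholomorphic to a bounded
domain in $\C^n$ with real-analytic spherical boundary. For $n=2$ the
same holds for the group generated by sufficiently high powers of
loxodromic transformations with distinct fixed points. In particular,
spherical domains in $\C^n$ have moduli spaces of arbitrarily large
dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

Let $\B$ be the unit ball in $\C^n$, $n\ge2$, with automorphism group
$\PU(n,1)$. A connected real-analytic hypersurface $M\subset\C^n$ is
\emph{spherical} if it is locally biholomorphic to $\partial\B$. By a
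theorem of S.~Pinchuk \cite{Pi}, a germ of such a biholomorphism
continues along all paths in $M$. Its branches differ by automorphisms
of $\B$, and these form the \emph{monodromy group}
$\Gamma\subset\PU(n,1)$ of $M$, defined up to conjugation. When $M$ is
compact, S.~Nemirovski and R.~Shafikov \cite{NS} showed that the domain
$D$ bounded by $M$ is biholomorphic to $\B/\Gamma$. To describe the
compact spherical hypersurfaces in $\C^n$ one must therefore decide
which quotients of the ball are domains in $\C^n$.

Abstract quotients with compact boundary are plentiful, as D.~Burns and
S.~Shnider observed in 1976 \cite{BS}. Inside $\C^n$ there are strong
restrictions. The domain $D$ is biholomorphic to the ball if it is
simply connected (S.-S.~Chern and S.~Ji \cite{CJ}) or if $M$ is
algebraic (X.~Huang and S.~Ji \cite{HJ}). Further obstructions come
from the characteristic numbers of D.~Burns and C.~Epstein \cite{BE}.
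The basic example with nontrivial monodromy is due to Burns and
Shnider.

\begin{ex}
Consider the bounded domain
\[
D=\{(z,w)\in\C^{n-1}\times\C:\ |z|^2+\sin(\log|w|)<0,\ \
e^{-\pi}<|w|<1\}.
\]
The map $z=u/\sqrt\omega$, $w=\omega^{i}$ is a covering of $D$ by the
unbounded model $\{\im\omega>|u|^2\}$ of the ball. Thus $\partial D$ is
spherical, and its monodromy group is generated by the dilation
$(u,\omega)\mapsto(e^{\pi}u,e^{2\pi}\omega)$.
\end{ex}

Here $\Gamma$ preserves a complex geodesic, and the quotient is a
bundle of balls over a bordered Riemann surface. Any bundle of this
kind fits into $\C^n$ once its base does, because the fibres can be
shrunk into a tubular neighbourhood. If $\Gamma$ preserves no proper
projective subspace, no such shrinking is available. To our knowledge,
it has been open whether a compact spherical hypersurface in $\C^n$ can
have Zariski dense monodromy. The closest general result is the recent
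theorem of Y.-H.~Du, F.~Forstneri\v c and S.-Y.~Xie \cite{DFX} that
every parallelizable Stein manifold of dimension $n$ admits a local
biholomorphism to $\C^n$. It presents many ball quotients as Riemann
domains over $\C^n$, but gives no injectivity.

We answer the question affirmatively in all dimensions, using the
following groups. A \emph{half-space} is the image of
$\{z\in\Bb:\re z_1\ge0\}$ under an element of $\PU(n,1)$. Its
\emph{wall} is the image of $\{z\in\Bb:\re z_1=0\}$. The walls are the
closures of the bisectors of complex hyperbolic geometry.

\begin{dfn}\label{d:sch}
Elements $\gamma_1,\dots,\gamma_g\in\PU(n,1)$ generate a
\emph{classical Schottky group} if there are $2g$ pairwise disjoint
half-spaces $H_j^{\pm}$ such that $\gamma_j$ maps the closure of
$\Bb\setminus H_j^-$ onto $H_j^+$ for each $j$.
\end{dfn}

Our first theorem realizes all of these groups when $n\ge3$.

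\begin{main}\label{t:1}
Let $n\ge3$ and let $\Gamma\subset\PU(n,1)$ be a classical Schottky
group. Then $\B/\Gamma$ is biholomorphic to a bounded domain in $\C^n$
whose boundary is a real-analytic spherical hypersurface with monodromy
group $\Gamma$.
\end{main}

In dimension two we need the generators to have large translation
lengths. In return, the embedding is given by an explicit series.

\begin{main}\label{t:2}
Let $\gamma_1,\dots,\gamma_g\in\PU(2,1)$ be loxodromic elements with
$2g$ distinct fixed points. There is $N_0$ such that for $N\ge N_0$ the
conclusion of Theorem~\ref{t:1} holds in $\C^2$ for the group
$\Gamma_N$ generated by $\gamma_1^N,\dots,\gamma_g^N$. One can take the
same $N_0$ for all $g$-tuples close to the given one.
\end{main}

\begin{maincor}\label{c:3}
For all $n\ge2$ and $g\ge2$ there is a nonempty open set
$\mathcal S\subset\PU(n,1)^g$ with the following properties.

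\smallskip
(i) Each tuple in $\mathcal S$ freely generates the monodromy group of
a compact spherical hypersurface in $\C^n$.

\smallskip
(ii) For almost every tuple in $\mathcal S$ this group is Zariski dense
in $\mathrm{PGL}_{n+1}(\C)$.

\smallskip
(iii) The tuples which give a fixed domain, up to biholomorphism, lie
in countably many conjugacy classes. In this sense the domains depend
on $(g-1)(n^2+2n)$ real parameters.
\end{maincor}

\begin{mainrem}
We do not classify all monodromy groups, and we do not know whether
Theorem~\ref{t:1} holds for $n=2$. Every compact bordered Riemann
surface is uniformized by a classical Schottky group of the disc, and
this group also acts on the ball in $\C^2$. So Theorem~\ref{t:1} for
$n=2$ would embed every such surface in $\C^2$. This is a well-known
open problem, see \cite[\S2.3]{Fsurvey}.
\end{mainrem}

Section~2 collects the facts on Schottky quotients and the
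approximation theorems that we use. In Section~3 we show that a
polynomially convex set can be pushed far away by an automorphism of
$\C^n$ which preserves the first coordinate and nearly fixes a given
union of convex sets. This rests on a theorem of Y.~Kusakabe
\cite{Ku}, and uses the fibrewise contractions from \cite{Ku} and
\cite{FW20}. Section~4 proves Theorem~\ref{t:1}. There the preserved
coordinate rules out self-intersections close to the gluing region,
where approximation by automorphisms gives no control. Sections~5
and~6 prove Theorem~\ref{t:2} by pulling the fixed points out of the
ball along arcs and averaging the resulting map with a Poincar\'e
series. Both the pulling of boundary points along arcs and the
combination of automorphisms with compositional gluing come from the
method of exposing points \cite{FW09}, \cite{DFW}. Corollary~\ref{c:3}
is deduced in Section~7.

\section{Background: Schottky quotients and approximation}

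Let $\Gamma$ be a classical Schottky group with limit set
$\Lambda\subset\partial\B$. By the ping-pong argument, $\Gamma$ is
discrete and is freely generated by the $\gamma_j$. It acts freely and
properly discontinuously on the complement in $\C\mathbb P^n$ of the
complex hyperplanes tangent to $\partial\B$ at points of $\Lambda$, see
\cite{CS}. Denote the quotient manifold by $Y$, and put
\[
X=\B/\Gamma,\qquad \Xb=(\Bb\setminus\Lambda)/\Gamma\subset Y.
\]
The space $\Xb$ is obtained from the closure of
$\Bb\setminus\bigcup H_j^\pm$ by identifying the walls of $H_j^-$ and
$H_j^+$ through $\gamma_j$. In particular, $X$ is a relatively compact
strictly pseudoconvex domain in $Y$ with closure $\Xb$.

\begin{propos}\label{p:crit}
The set $\Xb$ has a basis of Stein neighbourhoods. Suppose that a
holomorphic map $\Phi$ from a neighbourhood of $\Xb$ to $\C^n$ is
injective on $\Xb$ and has invertible differential there. Then
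$\Phi(X)$ is a bounded domain whose boundary is a spherical
hypersurface with monodromy group $\Gamma$.
\end{propos}

\begin{proof}
Since $X$ is aspherical and $\Gamma$ is free, $H^2(X,\mathbb R)=0$. The
K\"ahler form inherited from $\B$ is therefore exact, so $X$ contains
no compact analytic set of positive dimension. By the maximum
principle, the same is true of the slightly larger sublevel sets of a
defining function which is strictly plurisubharmonic near
$\partial X$. These sets are Stein by Grauert's theorem.

The map $\Phi$ is biholomorphic near $\Xb$, so $\Phi(\partial X)$ is
real-analytic and locally equivalent to the sphere. As $X$ is Stein and
$n\ge2$, the boundary $\partial X$ is connected and
$\pi_1(\partial X)\to\pi_1(X)=\Gamma$ is onto. The local inverses of
$\partial\B\setminus\Lambda\to\Phi(\partial X)$ thus have monodromy
group $\Gamma$.
\end{proof}

We write $w=(w_1,w')\in\C\times\C^{n-1}$. The following facts are
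consequences of the theorems of Runge and Oka--Weil.

\begin{enumerate}
\item[(a)] Let $E_1,E_2$ be disjoint compact sets with polynomially
convex union. Then each $E_i$ is polynomially convex, and so is
$E_1\cup E_2'$ for every polynomially convex $E_2'\subset E_2$.
Moreover, $E_1$ and $E_2$ have disjoint compact neighbourhoods with
polynomially convex union.
\item[(b)] A finite union of compact convex sets with pairwise disjoint
projections to the $w_1$-axis is polynomially convex.
\end{enumerate}

We also need four known theorems. The first two belong to
Anders\'en--Lempert theory.

\begin{thm}[{\cite[Theorem 2.1]{AL}, \cite[\S2]{FR}}]\label{t:AL}
Let $E\subset\C^n$, $n\ge2$, be a finite union of disjoint compact
convex sets, and let $\varphi$ be an injective holomorphic map from a
neighbourhood of $E$ to $\C^n$. If $E$ and $\varphi(E)$ are
polynomially convex, then on some neighbourhood of $E$ the map
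$\varphi$ is a uniform limit of automorphisms of $\C^n$.
\end{thm}

\begin{thm}[{\cite{Kut}, see also \cite[Theorem 3.4]{Ku}}]\label{t:par}
Let $U\subset\C^n$, $n\ge3$, be open, and let $\chi_s:U\to\C^n$,
$0\le s\le1$, be a smooth isotopy of injective holomorphic maps which
preserve $w_1$, with $\chi_0=\mathrm{id}$. Let $E\subset U$ be a
compact set such that every $\chi_s(E)$ is polynomially convex. Then
$\chi_1$ is a uniform limit on $E$ of automorphisms of $\C^n$ which
preserve $w_1$.
\end{thm}

\begin{thm}[{\cite[Theorem 4.2]{Ku}}]\label{t:Oka}
Let $K\subset\C^n$, $n\ge3$, be compact and polynomially convex. Then
the projection $w_1:\C^n\setminus K\to\C$ has the Oka property. In
particular, a continuous section which is holomorphic near a
polynomially convex compact set in $\C$ can be approximated on that set
by holomorphic sections over $\C$.
\end{thm}

\begin{thm}[{\cite[Theorem 4.1]{F03}}]\label{t:split}
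Let $A,B$ be compact sets in a complex manifold $Y$. Suppose that
$A\cup B$ has a basis of Stein neighbourhoods and that
$\overline{A\setminus B}\cap\overline{B\setminus A}=\emptyset$. Let $V$
be an open neighbourhood of $A\cap B$. Then there are neighbourhoods
$A'\supset A$ and $B'\supset B$ with the following property. For every
injective holomorphic map $\psi:V\to Y$ sufficiently close to the
identity, there are injective holomorphic maps $\alpha:A'\to Y$ and
$\beta:B'\to Y$ with $\psi\circ\alpha=\beta$ near $A\cap B$. They tend
uniformly to the identity as $\psi$ does.
\end{thm}

\section{Automorphisms preserving one coordinate}

In this section and the next, $n\ge3$.

\begin{lem}\label{l:graph}
Let $K\subset\C^n$ and $E\subset\C$ be polynomially convex compact sets
with $(E\times\{0\})\cap K=\emptyset$. For every $r>0$ there is an
entire map $h:\C\to\C^{n-1}$ whose graph misses $K$ and which satisfies
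$|h|<r$ on $E$.
\end{lem}

\begin{proof}
By Theorem~\ref{t:Oka} it is enough to find a continuous map, equal to
zero near $E$, whose graph misses $K$. Each slice $K_c=\{w':(c,w')\in
K\}$ is polynomially convex or empty. Since $n-1\ge2$, the complement
$\C^{n-1}\setminus K_c$ is connected and simply connected \cite{F94}.

Michael's selection theorem \cite[Theorem 1.2]{Mi} has the following
special case. If all slices of an open set in
$\mathbb R^2\times\mathbb R^m$ are nonempty, connected and simply
connected, then a continuous section over a closed subset of
$\mathbb R^2$ extends to $\mathbb R^2$. (Lower semicontinuity and
equi-local connectedness hold because the set is open.) Apply this to
$\C^n\setminus K$ and the zero section over a small closed
neighbourhood of $E$.
\end{proof}

Let $\Sigma\subset\C^n$ be a finite union of compact convex sets with
pairwise disjoint projections to the $w_1$-axis. Assume that
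\begin{equation}\label{e:star}
(w_1,w')\in\Sigma,\quad 0\le s\le1\quad\Longrightarrow\quad
(w_1,sw')\in\Sigma .
\end{equation}
Let $\Sigma(r)$ be the closed Euclidean $r$-neighbourhood of $\Sigma$.
It also satisfies \eqref{e:star}. We take $r$ so small that the convex
pieces of $\Sigma(3r)$ still have disjoint projections.

\begin{propos}\label{p:push}
Let $K$ be a compact set disjoint from $\Sigma(2r)$ such that
$K\cup\Sigma(2r)$ is polynomially convex. For every compact set
$T\subset\C^n$ and every $\eps>0$ there is an automorphism $H$ of
$\C^n$ such that
\[
w_1\circ H=w_1,\qquad |H-\mathrm{id}|<\eps\ \text{ on }\Sigma(r),\qquad
H(K)\cap T=\emptyset .
\]
\end{propos}

\begin{proof}
By \eqref{e:star}, Lemma~\ref{l:graph} applies to $K$ and
$E=w_1(\Sigma(r))$. Let $h$ be the resulting map, so that $|h|<r$ on
$E$. For $0<\delta<1$ and $0\le s\le1$ consider the automorphisms
\[
\chi_s(w)=\bigl(w_1,\ s\,h(w_1)+(1-s+s\delta)\,w'\bigr).
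\]
As $\delta\to0$, the set $\chi_1(T)$ shrinks to a compact part of the
graph of $h$. Fix $\delta$ with $\chi_1(T)\cap K=\emptyset$.

By \eqref{e:star} and the bound on $h$, each $\chi_s(\Sigma(r))$ lies
in the interior of $\Sigma(2r)$. This set is polynomially convex by
(b), since $\chi_s$ is an automorphism. By (a), so is
$K\cup\chi_s(\Sigma(r))$. Apply Theorem~\ref{t:par} to the isotopy
which equals $\chi_s$ near $\Sigma(r)$ and the identity near $K$. We
get an automorphism $G$ which preserves $w_1$, is close to $\chi_1$ on
$\Sigma(r)$, and is close to the identity on $K$. For a good enough
approximation, $G(K)\cap\chi_1(T)=\emptyset$, and $H=\chi_1^{-1}\circ
G$ has the three required properties.
\end{proof}

\section{Closing the handles}

We now prove Theorem~\ref{t:1}. We embed separately a neighbourhood of
the walls and the rest of $\Xb$, make the two embeddings nearly agree
where they overlap, and glue them.

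\begin{proof}[Proof of Theorem~\ref{t:1}]
\textbf{Step 1.} We first choose coordinates. Take
$\varphi_j\in\PU(n,1)$ with $\varphi_j(H_j^-)=\{z\in\Bb:\re z_1\ge0\}$,
and let $\varphi_{j,1}$ be its first component. For $R>4$ put
\[
f_j^-=-R\,\varphi_{j,1},\qquad
f_j^+=R\,\varphi_{j,1}\circ\gamma_j^{-1}.
\]
These functions are holomorphic near $\Bb$, they map $\Bb$ onto a
closed disc, and $H_j^\pm=\{\re f_j^\pm\le0\}$. Fix $R$ so large that
the $2g$ sets $\{z\in\Bb:\re f_j^\pm\le4\}$ are pairwise disjoint.

The slabs $\{z\in\Bb:|\re f_j^-|\le4\}$ then project injectively onto
pairwise disjoint sets $Q_j\subset\Xb$. Near $Q_j$ we use the chart
\[
w=R\,\varphi_j+(3Rj\sqrt{-1},0,\dots,0).
\]
Together these charts identify a neighbourhood of $Q=\bigcup Q_j$ in
$Y$ with an open set in $\C^n$. Put $t=\re w_1$. Then $Q_j$ is the part
$|t|\le4$ of a ball centred on the $w_1$-axis, and different $Q_j$ have
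disjoint projections to this axis. For $0\le a\le b\le4$ let
\[
Q[a,b]=\{w\in Q: a\le|t|\le b\},\qquad
X_a=\Xb\setminus\{w\in Q:|t|<a\}.
\]
The quotient map has an injective holomorphic inverse $\sigma$ near
$X_1$, with
\[
\sigma(X_a)=\{z\in\Bb:\ \re f_j^\pm(z)\ge a
\text{ for all $j$ and both signs}\},\qquad 1\le a\le4 .
\]
Finally, let $\Sigma=Q[2,2]$. It consists of $2g$ convex sets with
disjoint projections, and it satisfies \eqref{e:star}.

\smallskip
\textbf{Step 2.} Next we check polynomial convexity. Let
$J\subset\mathbb R$ be a finite union of disjoint closed intervals. The
part of a closed disc where the real part lies in $J$ is polynomially
convex in $\C$. Since the $f_j^\pm$ are uniform limits of polynomials
on $\Bb$, the set
\[
\{z\in\Bb:\ \re f_j^\pm(z)\in J\text{ for all $j$ and both signs}\}
\]
is polynomially convex. For $J=[1,3]\cup[4,\infty)$ this set is
$\sigma(Q[1,3])\cup\sigma(X_4)$, and for $J=\{2\}\cup[3,\infty)$ it is
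$\sigma(\Sigma)\cup\sigma(X_3)$. Both unions are disjoint.

By (a) and (b), Theorem~\ref{t:AL} applies to $\sigma$ on $Q[1,3]$.
Inverting the approximating automorphisms, we find a neighbourhood $W$
of $Q[1,3]$ such that for every $\eps>0$ some automorphism $\Psi$ of
$\C^n$ satisfies
\begin{equation}\label{e:Psi}
|\Psi\circ\sigma(w)-w|<\eps,\qquad w\in W.
\end{equation}
By (a), there are disjoint compact neighbourhoods $P_1$ of
$\sigma(X_3)$ and $P_2$ of $\sigma(\Sigma)$ with polynomially convex
union. Choose $r>0$ as in Section~3, and so small that
$\Sigma(3r)\subset W$ and $\sigma(\Sigma(3r))\subset P_2$. Let $V$ be
the interior of $\Sigma(r/2)$. Choose $0<\eta<1$ with
$Q[2-\eta,2+\eta]\subset V$, and set
\[
A=X_{2-\eta},\qquad B=Q[0,2+\eta].
\]
Then $A\cup B=\Xb$ and $A\cap B\subset V$. By
Proposition~\ref{p:crit}, the hypotheses of Theorem~\ref{t:split} are
satisfied. Let $T$ be a compact neighbourhood of $Q$ in $\C^n$. None of
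$W,P_1,P_2,r,\eta,T$ depends on $\eps$.

\smallskip
\textbf{Step 3.} We construct the map. Let $\eps<r/2$ and take $\Psi$
as in \eqref{e:Psi}. By Brouwer's theorem,
\[
\Sigma(2r)\subset\Psi\circ\sigma(\Sigma(3r))\subset\Psi(P_2).
\]
Hence $K=\Psi(P_1)$ is disjoint from $\Sigma(2r)$, and
$K\cup\Sigma(2r)$ is polynomially convex by (a) and (b). Let $H$ be
given by Proposition~\ref{p:push}, and put $F=H\circ\Psi\circ\sigma$.
This map is injective and holomorphic near $X_1$, and
\begin{align}
|F(w)-w|&<2\eps &&\text{for }w\in V,\label{e:F1}\\
|F_1(w)-w_1|&<\eps &&\text{for }w\in W,\label{e:F2}\\
F(x)&\notin T &&\text{whenever }\sigma(x)\in P_1.\label{e:F3}
\end{align}
Here $F_1$ is the first component of $F$, and \eqref{e:F2} holds
because $H$ preserves $w_1$.

By \eqref{e:F1}, for small $\eps$ we may regard $F|_V$ as a map into
$Y$ close to the identity. Theorem~\ref{t:split} gives $\alpha$ and
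$\beta$ with $F\circ\alpha=\beta$ near $A\cap B$. So
\[
\Phi=F\circ\alpha\ \text{ near }A,\qquad
\Phi=w\circ\beta\ \text{ near }B
\]
defines a locally biholomorphic map near $\Xb$. It is injective on $A$
and on $B$.

\smallskip
\textbf{Step 4.} It remains to show that $\Phi(x)\ne\Phi(y)$ for
$x\in A\setminus B$ and $y\in B\setminus A$. Recall that $\alpha$ and
$\beta$ tend to the identity as $\eps\to0$. Since $|t(y)|<2-\eta$, for
small $\eps$ we have
\[
\Phi(y)\in T,\qquad |\re\Phi_1(y)|<2 .
\]
If $x\in X_3$, then $\sigma(\alpha(x))\in P_1$, so $\Phi(x)\notin T$ by
\eqref{e:F3}. Otherwise $x\in Q[2+\eta,3]$. Then $\alpha(x)\in W$, and
\eqref{e:F2} gives $|\re\Phi_1(x)|>2$. The required bound on $\eps$
does not depend on $x$ or $y$. Thus $\Phi$ is injective on $\Xb$, and
Proposition~\ref{p:crit} finishes the proof.
\end{proof}

\section{The two-dimensional case: a Poincar\'e series}

Now let $n=2$, and let $\gamma_1,\dots,\gamma_g$ be as in
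Theorem~\ref{t:2}. Throughout, $N$ is large, and $c,C$ denote positive
constants independent of $N$, which may change from line to line. The
group $\Gamma_N$ is a classical Schottky group. Indeed, conjugate
$\gamma_j$ so that its fixed points are $(\pm1,0)$. Then $\gamma_j^N$
pairs two half-spaces $\{\pm\re z_1\ge b_N\}$ with $b_N\to1$, and these
shrink to the fixed points.

Let $\cP$ be the set of the $2g$ fixed points. For $p\in\cP$, let
$\gamma_p$ be the element $\gamma_j^{\pm1}$ with attracting point $p$,
and let $p^*$ be its repelling point. Write $\hat z=(1,z)$ for
$z\in\C^2$, and let
$\langle Z,Z'\rangle=Z_0\bar Z'_0-Z_1\bar Z'_1-Z_2\bar Z'_2$. Choose a
nonzero vector $E_p=E_{p^*}$ orthogonal to $\hat p$ and $\hat p^*$ for
this form. We lift $\gamma_p$ to the matrix $A_p\in\mathrm U(2,1)$ with
\[
A_p\hat p=\lambda_p\hat p,\qquad
A_p\hat p^*=\lambda_p^{-1}\hat p^*,\qquad
A_pE_p=e^{i\theta_p}E_p,\qquad \lambda_p>1 .
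\]
Then $A_{p^*}=A_p^{-1}$.

Choose a unit vector $p^\perp\in\C^2$ orthogonal to $p$. We introduce
coordinates $(w_p,v_p)$ and $(\tau_p,\zeta_p)$ by
\[
z=(1-w_p)\,p+v_p\,p^\perp,\qquad
\tau_p=-\log w_p,\qquad \zeta_p=v_p\,w_p^{-1/2},
\]
using principal branches. Note that $w_p(z)=\langle\hat z,\hat
p\rangle$. In the coordinates $(\tau_p,\zeta_p)$ the ball near $p$
becomes an infinite tube. Put
\[
\kappa_p=w_{p^*}(p)=\overline{w_p(p^*)},\qquad
L_p=2N\log\lambda_p-2\log|\kappa_p|,\qquad
B_p=\frac{\kappa_p}{|\kappa_p|}\,A_p^N .
\]
Then $L_p=L_{p^*}$ is comparable to $N$, and $B_{p^*}=B_p^{-1}$. We
identify $\Gamma_N$ with the free group of matrices generated by the
$B_p$. Let $j(\gamma,z)$ be the zeroth coordinate of $\gamma\hat z$, so
that
\begin{equation}\label{e:coc}
j(\gamma\gamma',z)=j(\gamma,\gamma'z)\,j(\gamma',z).
\end{equation}

The function $h_p=(|z|^2-1)/|w_pw_{p^*}|$ is $\gamma_p$-invariant. We
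work in the neighbourhood
\[
\cN=\{z\in\C^2:\ |z|<2,\ \ w_p(z)\ne0\text{ and }h_p(z)<1/10
\text{ for all }p\in\cP\}
\]
of $\Bb\setminus\cP$. Since $|z|^2-1=|v_p|^2+|w_p|^2-2\re w_p$ and
$|w_{p^*}|<3$, on $\cN$ we have
$|\zeta_p|^2-2\cos(\arg w_p)<3/10$. Hence $\tau_p$ and $\zeta_p$ are
holomorphic on $\cN$, and there
\begin{equation}\label{e:N}
|\im\tau_p|<2,\qquad \re\tau_p>-2,\qquad |\zeta_p|<2,\qquad
|z-p|\le4|w_p|^{1/2}.
\end{equation}

The next lemma shows that a generator joins the tubes at $p$ and $p^*$
into a handle of length $L_p$.

\begin{lem}\label{l:step}
Let $z\in\cN$ satisfy $\re\tau_p(z)<3L_p/4$. Put $z^*=\gamma_p^{-N}z$
and $t_p(z)=1/j(B_p^{-1},z)$.

\smallskip
(i) We have $z^*\in\cN$ and $|z^*-p^*|\le e^{-cN}$. Moreover,
\begin{align*}
\log|t_p(z)|&=\re\tau_p(z)-L_p/2+O(1),\\
\re\tau_{p^*}(z^*)&=L_p+\re\tau_{p^*}(z)-\re\tau_p(z)+O(1).
\end{align*}

(ii) If in addition $\re\tau_p(z)\ge L_p/4$, then
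\begin{align*}
t_p(z)&=e^{\tau_p(z)-L_p/2}\bigl(1+O(e^{-cN})\bigr),\\
\tau_{p^*}(z^*)&=L_p-\tau_p(z)+O(e^{-cN}),\\
\zeta_{p^*}(z^*)&=\mu_p\,\zeta_p(z)+O(e^{-cN}).
\end{align*}
Here the constants $\mu_p$ satisfy $\mu_p\mu_{p^*}=1$, and $|\mu_p|$
does not depend on $N$.
\end{lem}

\begin{proof}
Write $\lambda=\lambda_p$ and $\kappa=\kappa_p$. In the basis
$\hat p^*,\hat p,E_p$, the vector $\hat z$ has coefficients
$w_p(z)/\bar\kappa$, $O(1)$ and $O(|z-p|)$. By \eqref{e:N},
\[
A_p^{-N}\hat z=\lambda^N\frac{w_p(z)}{\bar\kappa}\,\hat p^*
+O\bigl(\lambda^{-N}+|w_p(z)|^{1/2}\bigr).
\]
As $|w_p(z)|\ge c\lambda^{-3N/2}$, the relative error is
$O(\lambda^{-N/4})$. This gives the estimates for $|z^*-p^*|$ and
$|t_p|$.

Let $a(z)=\langle\hat z,E_p\rangle$. Pairing $B_p^{-1}\hat z$ with the
three eigenvectors, we get
\begin{equation}\label{e:id}
\begin{gathered}
t_p(z)=\frac{\kappa}{|\kappa|}\,
\frac{w_p(z^*)}{\lambda^{N}w_p(z)},\qquad
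\frac{w_{p^*}(z^*)}{w_p(z^*)}=\lambda^{-2N}\frac{w_{p^*}(z)}{w_p(z)},\\
\frac{a(z^*)}{w_p(z^*)}=e^{-iN\theta_p}\lambda^{-N}\frac{a(z)}{w_p(z)} .
\end{gathered}
\end{equation}
The second identity shows that $w_{p^*}(z^*)\ne0$, and it gives the
last formula of (i). We have $h_p(z^*)=h_p(z)$. For $q\ne p,p^*$ the
function $h_q$ is continuous near $p^*$ and vanishes at $p^*$. So
$z^*\in\cN$.

In case (ii), $z$ is exponentially close to $p$. Thus
$w_{p^*}(z)=\kappa+O(e^{-cN})$ and $w_p(z^*)=\bar\kappa+O(e^{-cN})$.
The first two identities in \eqref{e:id} now give the first two
formulas. No multiple of $2\pi i$ appears, by \eqref{e:N}. The affine
function $a$ vanishes at $p$ and $p^*$. For $q=p,p^*$ we therefore have
\[
a=w_q^{1/2}\bigl(a_q\zeta_q+O(|w_q|^{1/2})\bigr)
\]
with a constant $a_q\ne0$. The third identity then gives the third
formula, with
$\mu_p=e^{-iN\theta_p}\,a_p\bar\kappa/(a_{p^*}|\kappa|)$.
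\end{proof}

We now prescribe the shape of the handles in $\C^2$. Join each pair
$p,p^*$ by an embedded regular arc $k_p:[0,1]\to\C^2$ with
\[
k_{p^*}(s)=k_p(1-s),\qquad k_p(0)=k_p'(0)=p .
\]
We require the $g$ arcs to be disjoint and to meet $\Bb$ only at their
endpoints. Choose vector fields $e_p:[0,1]\to\C^2$, everywhere linearly
independent of $k_p'$ over $\C$, with $e_{p^*}(s)=e_p(1-s)$ and
$e_p(0)=p^\perp$. By $C^1$ approximation with interpolation at the
endpoints, we may take $k_p$ and $e_p$ to be polynomials. They do not
depend on $N$.

Choose logarithms $\vartheta_p=-\vartheta_{p^*}$ of $\mu_p$, bounded
independently of $N$, and put
\[
G_p(\tau,\zeta)=k_p(\tau/L_p)
+N^{-2}\,\zeta\,e^{\vartheta_p\tau/L_p}\,e_p(\tau/L_p).
\]
By construction,
\begin{equation}\label{e:match}
G_{p^*}(L_p-\tau,\mu_p\zeta)=G_p(\tau,\zeta).
\end{equation}
On a fixed ball around $p$, the maps $G_q(\tau_q,\zeta_q)-q$ with
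$q\ne p$ are holomorphic and $O(1/N)$. By Lagrange interpolation there
is a polynomial map $I$, of bounded degree and with coefficients
$O(1/N)$, which agrees with their sum at $p$ for every $p\in\cP$.
Define a holomorphic map on $\cN$ by
\[
\Phi_0(z)=z+\sum_{p\in\cP}\bigl(G_p(\tau_p(z),\zeta_p(z))-p\bigr)-I(z).
\]
As $N\to\infty$ it tends to the identity on compact subsets of $\cN$.
Near $p$ we have
\begin{equation}\label{e:near}
\Phi_0(z)=G_p(\tau_p,\zeta_p)+(z-p)+S_p(z),
\end{equation}
where $S_p$ is holomorphic and $O(1/N)$ on a fixed ball around $p$, and
$S_p(p)=0$.

To make this map invariant, we average it:
\begin{equation}\label{e:Phi}
\Phi(z)=\Biggl(\sum_{\gamma\in\Gamma_N}
\frac{\Phi_0(\gamma z)}{j(\gamma,z)}\Biggr)\Bigg/
\Biggl(\sum_{\gamma\in\Gamma_N}\frac{1}{j(\gamma,z)}\Biggr).
\end{equation}
Consider the sets
\begin{align*}
\cU_N&=\{z\in\cN:\ \re\tau_p<3L_p/4\text{ for all }p\},\\
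F_N&=\{z\in\Bb\setminus\cP:\ \re\tau_p\le L_p/2+1\text{ for all }p\}.
\end{align*}

\begin{propos}\label{p:series}
For large $N$, the set $F_N$ projects onto $\Xb$, and \eqref{e:Phi}
defines a holomorphic map near $\Xb$. On $\cU_N$ we have
$\Phi=\Phi_0+O(e^{-cN})$.
\end{propos}

\begin{proof}
Let $z\in\cU_N$, and let $\gamma=B_{p_m}^{-1}\cdots B_{p_1}^{-1}$ be a
reduced word, so that $p_{i+1}\ne p_i^*$. We apply
Lemma~\ref{l:step}(i) letter by letter. After $i\ge1$ letters the point
lies in $\cN$ and is close to $p_i^*$. So $\tau_{p_{i+1}}$ is bounded
there, and the lemma applies again. Using \eqref{e:coc}, we obtain
\[
|j(\gamma,z)|^{-1}\le e^{-c(m-1)N}\,|t_{p_1}(z)|,\qquad
|\tau_q(\gamma z)|\le C(m+1)N\quad(q\in\cP).
\]
The second bound gives $|\Phi_0(\gamma z)|\le C^{m+1}$. There are at
most $(2g)^m$ words of length $m$. Hence both series in \eqref{e:Phi}
converge uniformly on $\cU_N$, and the words of length at least two
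contribute $O(e^{-cN})\sum_p|t_p(z)|$ to each of them.

If $\re\tau_p(z)<L_p/4$, then $t_p(z)=O(e^{-cN})$. When this holds for
all $p$, the estimate for $\Phi$ follows at once. Otherwise it fails
for exactly one $p$, since $z$ is then close to $p$. By
Lemma~\ref{l:step}(ii) and \eqref{e:N}, the argument of $t_p(z)$ is at
most $5/2$ in absolute value. So $|1+t_p|\ge c\,(1+|t_p|)$, and the
denominator in \eqref{e:Phi} satisfies a bound of the same form. The
same lemma, with \eqref{e:match} and \eqref{e:near}, gives
\[
\Phi_0(\gamma_p^{-N}z)=\Phi_0(z)+O(e^{-cN}).
\]
This proves the estimate for $\Phi$ in the second case as well.

By \eqref{e:coc}, both series are multiplied by $j(\gamma',z)$ when $z$
is replaced by $\gamma'z$. So $\Phi$ is a $\Gamma_N$-invariant
holomorphic map on the union of the translates of $\cU_N$.

Finally, Lemma~\ref{l:step}(i) shows that each point $\gamma(0)$ with
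$\gamma\ne1$ satisfies $\re\tau_q\ge L_q-C$ for some $q$. Hence the
compact set $F_N$ misses $\Lambda$, and its image in $\Xb$ is closed.
This image is also open. Indeed, by Lemma~\ref{l:step}(ii), a point of
$F_N$ with $\re\tau_p=L_p/2+1$ is equivalent to a point where
$\re\tau_{p^*}$ is close to $L_p/2-1$. The latter is interior to $F_N$
relative to $\Bb$. Since $\Xb$ is connected, $F_N$ projects onto it.
\end{proof}

\section{Injectivity in dimension two}

\begin{proof}[Proof of Theorem~\ref{t:2}]
We verify the hypothesis of Proposition~\ref{p:crit} for the map
\eqref{e:Phi}. Suppose that it fails along a sequence $N\to\infty$.
Then either $\Phi(z)=\Phi(z')$ for inequivalent points $z,z'\in F_N$,
or $d\Phi$ annihilates a nonzero vector at a point $z\in F_N$. In the
first situation we write $\Delta f=f(z)-f(z')$. In the second we put
$z'=z$ and let $\Delta f$ be the derivative of $f$ along that vector.
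In both, $\Delta\Phi=0$ and $\Delta z\ne0$.

Pass to a subsequence along which $z$, $z'$, the $\vartheta_p$, and the
ratios $\re\tau_p/L_p$ at both points converge. We use \eqref{e:near}
and Proposition~\ref{p:series}. If $z$ tends to a point outside $\cP$,
then $\Phi(z)$ tends to the same point. If $z\to p$ and
$\re\tau_p(z)/L_p\to s\in[0,1/2]$, then $\Phi(z)\to k_p(s)$. The same
holds for $z'$. The arcs are embedded, are disjoint, and meet $\Bb$
only at their endpoints. So one of the following cases occurs:
\begin{enumerate}
\item[(1)] $z$ and $z'$ tend to the same point of $\Bb\setminus\cP$;
\item[(2)] both tend to $p\in\cP$, and $\re\tau_p/L_p$ has the same
limit $s_0\in(0,1/2]$ at both;
\item[(3)] both tend to $p\in\cP$, and $\re\tau_p/L_p\to0$ at both.
\end{enumerate}
For $s_0=1/2$ we may first have to replace $z'$ by $\gamma_p^Nz'$. This
point lies in $\cU_N$ by Lemma~\ref{l:step}(ii).

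Case (1) is impossible, because $\Phi$ tends to the identity on a
neighbourhood of the limit point.

In the other two cases we drop the index $p$. Near $p$ we have
\[
h_p=\bigl(|\zeta|^2+e^{-\re\tau}-2\cos\im\tau\bigr)/|w_{p^*}|.
\]
Hence $\cU_N$ contains bidiscs of a fixed radius, in the coordinates
$(\tau,\zeta)$, around $z$ and $z'$. If a holomorphic map $f$ is
$O(e^{-cN})$ on these bidiscs, then
\begin{equation}\label{e:Lip}
|\Delta f|\le Ce^{-cN}\bigl(|\Delta\tau|+|\Delta\zeta|\bigr).
\end{equation}
This is Cauchy's estimate when the two points are close in these
coordinates, and is trivial otherwise.

In case (2), the maps $(s,u)\mapsto k(s)+u\,e^{\vartheta s}e_p(s)$
converge to a map which is biholomorphic near $(s_0,0)$. Substituting
$s=\tau/L$ and $u=N^{-2}\zeta$, we get
\[
|\Delta G|\ge cN^{-2}\bigl(|\Delta\tau|+|\Delta\zeta|\bigr).
\]
The bidiscs are exponentially close to $p$, so \eqref{e:Lip} applies to
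$\Phi-G$. This contradicts $\Delta\Phi=0$.

In case (3), write
\[
\Phi=p+\Bigl(\frac{\tau}{L}-w\Bigr)p
+\bigl(w^{1/2}+N^{-2}\bigr)\zeta\,p^\perp+\rho .
\]
Order the two points so that $|w(z')|\le|w(z)|$, and put
\[
b=|w(z)|^{1/2},\qquad D_1=|\Delta w|+\frac{|\Delta\tau|}{L},\qquad
D_2=(b+N^{-2})\,|\Delta\zeta| .
\]
Both points lie in $\Bb$, where $|\im\tau|\le\pi/2$. We have
$\Delta w=-\nu\Delta\tau$, where $\nu$ is the mean of $e^{-\tau}$ over
the segment from $\tau(z')$ to $\tau(z)$. Thus $\re\nu\ge0$, and
\begin{equation}\label{e:D1}
|\Delta(\tau/L-w)|=|L^{-1}+\nu|\,|\Delta\tau|\ge D_1/2 .
\end{equation}
The arguments of $w^{1/2}$ lie in $[-\pi/4,\pi/4]$, which gives
$|\Delta w^{1/2}|\le|\Delta w|/b$. Differentiating $e^{-\tau/2}$ gives
$|\Delta w^{1/2}|\le b\,|\Delta\tau|$. Therefore
\[
|\Delta w^{1/2}|\le MD_1,\qquad M=\min(1/b,\,Lb)\le\sqrt L .
\]
Since $|\zeta|<2$ and $v=w^{1/2}\zeta$, it follows that
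\begin{equation}\label{e:D2}
\bigl|\Delta\bigl((w^{1/2}+N^{-2})\zeta\bigr)\bigr|\ge D_2/2-2MD_1,
\qquad |\Delta v|\le D_2+2MD_1 .
\end{equation}

By \eqref{e:near}, with $s=\tau/L$, the remainder is
\[
\rho=\bigl(k(s)-p-sp\bigr)
+N^{-2}\zeta\bigl(e^{\vartheta s}e_p(s)-p^\perp\bigr)
+S(z)+(\Phi-\Phi_0).
\]
Here $s\to0$ at both points. So the increments of the first two terms
are $o(1)\,(D_1+N^{-2}|\Delta\zeta|)$. By \eqref{e:Lip}, the same is
true of the last term. For the third term,
\[
|\Delta S|\le CN^{-1}\bigl(|\Delta w|+|\Delta v|\bigr)
\le o(1)\,D_1+CN^{-1}D_2 .
\]
Altogether,
\[
|\Delta\rho|\le o(1)\,D_1+\eps D_2,\qquad
\eps=\frac{o(1)}{1+N^2b}+\frac CN .
\]
Note that $\eps\to0$ and $\eps M\le L/N^2+C\sqrt L/N\to0$.

Now take the two components of the equation $\Delta\Phi=0$ in the basis
$p,p^\perp$. The first, with \eqref{e:D1}, gives $D_1\le4\eps D_2$. The
second, with \eqref{e:D2}, gives
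\[
D_2/2\le\bigl(2M+o(1)\bigr)D_1+\eps D_2=o(1)\,D_2 .
\]
Hence $D_1=D_2=0$ for large $N$. So $\Delta z=0$, which is a
contradiction.

For the last assertion of the theorem, let the generators depend on $N$
and converge to the given ones. The polynomials $k_p$ and $e_p$ can
then be chosen convergent and of bounded degree. All constants in
Sections~5 and~6 remain uniform, and the same contradiction results.
\end{proof}

\section{Application: moduli and Zariski dense monodromy}

\begin{proof}[Proof of Corollary~\ref{c:3}]
For $n\ge3$, let $\mathcal S$ be the set of all tuples satisfying
Definition~\ref{d:sch}. It is nonempty by the argument at the start of
Section~5. It is open, because we may keep the $H_j^-$ fixed and let
the $H_j^+$ move with the generators. For $n=2$, take a neighbourhood
of a tuple and an integer $N$ as in Theorem~\ref{t:2}. The
real-analytic map $(\gamma_j)\mapsto(\gamma_j^N)$ has full rank at the
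identity, and hence on a dense open set. So the image of the
neighbourhood contains a nonempty open set $\mathcal S$. Part (i) now
follows from Theorems~\ref{t:1} and~\ref{t:2}.

Outside countably many proper subvarieties, a pair of elements of
$\mathrm{PGL}_{n+1}(\C)$ generates a Zariski dense subgroup
\cite{BGGT}. Each of these subvarieties meets the real form
$\PU(n,1)^2$ in a set of measure zero. This proves (ii).

A biholomorphism $\B/\Gamma\to\B/\Gamma'$ lifts to an automorphism of
$\B$ which conjugates $\Gamma$ to $\Gamma'$. The group $\Gamma$ has
only countably many generating $g$-tuples, which proves (iii). The
number of parameters follows from $\dim_{\mathbb R}\PU(n,1)=n^2+2n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} E.~Anders\'en and L.~Lempert, \emph{On the group of
holomorphic automorphisms of $\C^n$}, Invent. Math. \textbf{110}
(1992), 371--388.

\bibitem{BGGT} E.~Breuillard, B.~Green, R.~Guralnick and T.~Tao,
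\emph{Strongly dense free subgroups of semisimple algebraic groups},
Israel J. Math. \textbf{192} (2012), 347--379.

\bibitem{BE} D.~Burns and C.~L.~Epstein, \emph{Characteristic numbers
of bounded domains}, Acta Math. \textbf{164} (1990), 29--71.

\bibitem{BS} D.~Burns and S.~Shnider, \emph{Spherical hypersurfaces in
complex manifolds}, Invent. Math. \textbf{33} (1976), 223--246.

\bibitem{CS} A.~Cano and J.~Seade, \emph{On the equicontinuity region
of discrete subgroups of $\PU(1,n)$}, J. Geom. Anal. \textbf{20}
(2010), 291--305.

\bibitem{CJ} S.-S.~Chern and S.~Ji, \emph{On the Riemann mapping
theorem}, Ann. of Math. \textbf{144} (1996), 421--439.

\bibitem{DFW} K.~Diederich, J.~E.~Forn\ae ss and E.~F.~Wold,
\emph{Exposing points on the boundary of a strictly pseudoconvex or a
locally convexifiable domain of finite 1-type}, J. Geom. Anal.
\textbf{24} (2014), 2124--2134.

\bibitem{DFX} Y.-H.~Du, F.~Forstneri\v c and S.-Y.~Xie,
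\emph{Equidimensional holomorphic immersions of parallelizable Stein
manifolds}, arXiv:2612.21676.

\bibitem{F94} F.~Forstneri\v c, \emph{Complements of Runge domains and
holomorphic hulls}, Michigan Math. J. \textbf{41} (1994), 297--308.

\bibitem{F03} F.~Forstneri\v c, \emph{Noncritical holomorphic functions
on Stein manifolds}, Acta Math. \textbf{191} (2003), 143--189.

\bibitem{Fsurvey} F.~Forstneri\v c, \emph{Holomorphic embeddings and
immersions of Stein manifolds: a survey}, arXiv:1709.05630.

\bibitem{FR} F.~Forstneri\v c and J.-P.~Rosay, \emph{Approximation of
biholomorphic mappings by automorphisms of $\C^n$}, Invent. Math.
\textbf{112} (1993), 323--349; erratum, \textbf{118} (1994), 573--574.

\bibitem{FW09} F.~Forstneri\v c and E.~F.~Wold, \emph{Bordered Riemann
surfaces in $\C^2$}, J. Math. Pures Appl. \textbf{91} (2009), 100--114.

\bibitem{FW20} F.~Forstneri\v c and E.~F.~Wold, \emph{Holomorphic
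families of Fatou--Bieberbach domains and applications to Oka
manifolds}, Math. Res. Lett. \textbf{27} (2020), 1697--1706.

\bibitem{HJ} X.~Huang and S.~Ji, \emph{Global holomorphic extension of
a local map and a Riemann mapping theorem for algebraic domains}, Math.
Res. Lett. \textbf{5} (1998), 247--260.

\bibitem{Ku} Y.~Kusakabe, \emph{Oka properties of complements of
holomorphically convex sets}, Ann. of Math. \textbf{199} (2024),
899--917; arXiv:2005.08247.

\bibitem{Kut} F.~Kutzschebauch, \emph{Anders\'en--Lempert-theory with
parameters: a representation theoretic point of view}, J. Algebra Appl.
\textbf{4} (2005), 325--340.

\bibitem{Mi} E.~Michael, \emph{Continuous selections. II}, Ann. of
Math. \textbf{64} (1956), 562--580.

\bibitem{NS} S.~Nemirovski and R.~Shafikov, \emph{Uniformization of
strictly pseudoconvex domains. I}, Izv. Math. \textbf{69} (2005),
1189--1202; arXiv:math/0407316.

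\bibitem{Pi} S.~Pinchuk, \emph{On the analytic continuation of
holomorphic mappings}, Mat. Sb. \textbf{98(140)} (1975), 416--435.

\end{thebibliography}

\end{document}
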